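\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\ii{{\rm i}}
\def\sgn{{\rm sgn}}
\def\Var{{\rm Var}}
\def\al{{\boldsymbol\alpha}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Hadamard products and monomial positivity]{Hadamard products of Jacobi--Trudi matrices, monomial positivity, and random subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal conjectured that all minors of the Toeplitz matrix $(e_{j-i}(x)\,e_{j-i}(y))$ are monomial-positive. The conjecture reduces to the minors indexed by partitions, and we prove it for almost all partitions with any given number of rows. The proof applies to any number of Hadamard factors. For the other partitions it confines the possible negative coefficients to a boundary layer of bounded width. The full conjecture remains open.
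\end{abstract}

\maketitle

\section{Almost all Hadamard--Jacobi--Trudi determinants are monomial-positive}
Let $x^{(1)},\ldots,x^{(k)}$ be disjoint infinite alphabets, and let
$$E_n = e_n(x^{(1)})\,e_n(x^{(2)})\cdots e_n(x^{(k)})$$
be the product of their $n$-th elementary symmetric functions, with $E_n=0$ for $n<0$. For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$ set
$$H_\lambda=\det\big(E_{\lambda_i-i+j}\big)_{i,j=1}^N.$$
A theorem of Mal\'o \cite{Mal} implies that all minors of the Toeplitz matrix $(E_{j-i})$ are nonnegative when the variables are nonnegative real numbers. Sokal conjectured, for $k=2$, that these minors are nonnegative coefficient by coefficient \cite[Conjecture 1.1]{AKOS}. The same statement for general $k$ is part of \cite[Conjecture 1.2]{AKOS}. Each nonzero minor is the image of a skew Schur function under $h_n\mapsto E_n$. By the Littlewood--Richardson rule, the conjecture is therefore equivalent to the monomial positivity of all the $H_\lambda$.

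Let $\al=(\alpha^1,\ldots,\alpha^k)$ be a tuple of partitions, and let $c(\lambda;\al)$ be the coefficient in $H_\lambda$ of the product $\prod_t m_{\alpha^t}(x^{(t)})$ of monomial symmetric functions. We call $(\lambda;\al)$ a {\it datum of order $N$ with $k$ factors}. It is {\it admissible} if for every $t$ we have $|\alpha^t|=|\lambda|$ and the conjugate partition $(\alpha^t)'$ dominates $\lambda$. Otherwise $c(\lambda;\al)=0$.

\begin{thm}\label{thm:main}
For all $N$ and $k$ there is a constant $C$ with the following property. If $\lambda_i-\lambda_{i+3}\ge C$ for $1\le i\le N-3$, then $H_\lambda$ is monomial-positive, and $c(\lambda;\al)>0$ for every admissible $(\lambda;\al)$.
\end{thm}

For $N\ge4$, the number of partitions of $n$ with at most $N$ rows has order $n^{N-1}$, and the theorem excludes only $O(n^{N-4})$ of them. The closest earlier result is due to Angarone, Kim, Oh, and Soskin \cite[Theorem 1.3]{AKOS}, who proved the conjecture, in the stronger form of Schur positivity, for skew shapes containing no $3\times2$ block. For a straight shape this is the condition $\lambda_3\le1$. They also observed that Schur positivity already fails for $\lambda=(2,2,2)$, and that the usual sign-reversing involution on lattice paths does not extend.

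Theorem \ref{thm:main} comes from a statement which applies to every $\lambda$. We refer to an index $j\in\{1,\ldots,N-1\}$ as the {\it wall} between $j$ and $j+1$. The {\it gap} and the {\it depths} of an admissible datum at this wall are the nonnegative integers
$$g_j=\lambda_j-\lambda_{j+1},\qquad d_j^t=\sum_{i\le j}\big((\alpha^t)'_i-\lambda_i\big).$$
Let $(\mathrm P_r)$ be the statement that $c>0$ for every admissible datum of order at most $r$ with at most $k$ factors.

\begin{thm}\label{thm:local}
Let $r\ge1$ and suppose that $(\mathrm P_r)$ holds. For every $N$ there is a constant $C$ with the following property. If an admissible datum of order $N$ with $k$ factors has $c(\lambda;\al)\le0$, then there are two indices $t\ne t'$ and $r$ consecutive walls $j$ at which $g_j$, $d_j^t$, and $d_j^{t'}$ are all at most $C$.
\end{thm}

In Section \ref{sec:odot} we check $(\mathrm P_3)$, and deduce Theorem \ref{thm:main} and some finiteness statements from Theorem \ref{thm:local}. In Section \ref{sec:random} we turn to random subsets, and in Section \ref{sec:proof} we prove Theorem \ref{thm:local}. We write $c(\lambda;\al)$ as a Fourier integral for an exponentially tilted measure. This is a standard method of lattice point enumeration (see Barvinok and Hartigan \cite{BH}), and for a single factor it is close to the asymptotic theory of tensor power multiplicities of Biane \cite{Bia} and of Tate and Zelditch \cite{TZ}. The main point here is that all coefficients of $H_\lambda$ are treated, so that the gaps and depths may grow at unrelated rates, or not at all. We show that the integral nevertheless splits asymptotically into Gaussian factors and coefficients of smaller determinants.

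We do not settle Sokal's conjecture in full. Also, Theorem \ref{thm:local} is proved by a compactness argument, so the constants $C$ are not explicit.

\section{Coefficientwise products of symmetric polynomials}\label{sec:odot}
Our notation for symmetric functions is that of \cite{Mac}. Let $z=(z_1,\ldots,z_N)$ and $\rho=(N-1,\ldots,1,0)$. For $\mu\in\Z^N$, let $M_\alpha(\mu)$ be the number of zero-one matrices with row sums $\alpha$ and column sums $\mu$. This is the coefficient of $x^\alpha$ in $\prod_i e_{\mu_i}(x)$, and also the coefficient of $z^\mu$ in $e_\alpha(z)$. Expanding the determinant gives
\begin{equation}\label{E:c}
c(\lambda;\al)=\sum_{w\in S_N}\sgn(w)\prod_{t=1}^k M_{\alpha^t}(\lambda+\rho-w\rho).
\end{equation}
Write $(\sum f_\mu z^\mu)\odot(\sum g_\mu z^\mu)=\sum f_\mu g_\mu z^\mu$. Then \eqref{E:c} says that $c(\lambda;\al)$ is the coefficient of the Schur polynomial $s_\lambda(z)$ in $e_{\alpha^1}\odot\cdots\odot e_{\alpha^k}$.

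By the Gale--Ryser theorem, a nonnegative vector $\mu$ has $M_\alpha(\mu)>0$ exactly when its decreasing rearrangement is dominated by $\alpha'$. So a datum is admissible if and only if $\prod_tM_{\alpha^t}(\lambda)>0$. The partial sums of $\rho-w\rho$ are nonnegative, so every term of \eqref{E:c} vanishes for a datum which is not admissible. For an admissible datum with one factor, $c(\lambda;\alpha)$ is the Kostka number $K_{\lambda'\alpha}$, which is positive.

Adding $1$ to each $\lambda_i$ and a part $N$ to each $\alpha^t$ changes no term of \eqref{E:c}. We call this operation the {\it shift}. Up to shifts, an admissible datum is determined by its gaps and by the multiplicities $n_j^t$ of the parts $j<N$ in $\alpha^t$. With $d_0^t=d_N^t=0$, we have
\begin{equation}\label{E:concave}
n_j^t=2d_j^t+g_j-d_{j-1}^t-d_{j+1}^t,\qquad\text{and hence}\qquad d_{j\pm1}^t\le2d_j^t+g_j.
\end{equation}

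\subsection{Three variables}
The following calculation is modelled on Graf's addition theorem for Bessel functions \cite[\S11.3]{Wat}. The passage from real zeros to $e$-positivity is an idea of Stanley \cite{Sta}.

\begin{prop}\label{prop:three}
For $N\le3$, the polynomial $e_\alpha\odot e_\beta$ is a nonnegative combination of the $e_\gamma$. Consequently $(\mathrm P_3)$ holds for every $k$.
\end{prop}
\begin{proof}
Setting a variable to zero commutes with $\odot$, so we take $N=3$, and we may assume $|\alpha|=|\beta|$. Impose the relation $z_1z_2z_3=1$. The $e_\gamma$ of a fixed degree, with $\gamma_1\le3$, become distinct monomials in the algebraically independent functions $e_1=e_1(z)$ and $e_2=e_2(z)$. Moreover $e_\alpha\odot e_\beta$ is the constant term of $e_\alpha(zs)e_\beta(s^{-1})$ on the torus $s_1s_2s_3=1$. So it suffices to show that the constant term $G$ of
$$\exp\big(a_1e_1(zs)+a_2e_2(zs)+b_1e_1(s^{-1})+b_2e_2(s^{-1})\big)=\prod_{i=1}^3\exp(U_is_i+V_i/s_i)$$
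on this torus has nonnegative coefficients as a series in $a_1,a_2,b_1,b_2,e_1,e_2$. Here $U_i=a_1z_i+b_2$ and $V_i=a_2/z_i+b_1$. With $w_i=U_iV_i$, we have
$$G=\prod_iF_0(w_i)+\sum_{d\ge1}\big((U_1U_2U_3)^d+(V_1V_2V_3)^d\big)\prod_iF_d(w_i),\qquad F_d(w)=\sum_{m\ge0}\frac{w^m}{m!\,(m+d)!}.$$
The products $U_1U_2U_3$ and $V_1V_2V_3$ have nonnegative coefficients. The Bessel function $J_d$ has only real zeros, and $d!\,F_d(w)=\prod_l(1+\tau_lw)$ for a summable sequence $\tau_l>0$ \cite[\S\S15.25, 15.41]{Wat}. Thus we need only check the three elementary symmetric functions of $w_1,w_2,w_3$.

The third is $U_1U_2U_3V_1V_2V_3$. For the others, write $w_i=h+pz_i+q/z_i$, where $h=a_1a_2+b_1b_2$, $p=a_1b_1$, and $q=a_2b_2$. Then
\begin{align*}
e_1(w)&=3h+pe_1+qe_2,\\
e_2(w)&=3(h^2-pq)+2h(pe_1+qe_2)+p^2e_2+q^2e_1+pq\,e_1e_2,
\end{align*}
and $h^2-pq=a_1^2a_2^2+a_1a_2b_1b_2+b_1^2b_2^2$. This proves the first claim.

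It follows that $e_{\alpha^1}\odot\cdots\odot e_{\alpha^k}$ is a nonnegative combination of the $e_\gamma$, each of which is Schur-positive. If $(\lambda;\al)$ is admissible, then $z^\lambda$ occurs in one of the $e_\gamma$ that appear, and this $e_\gamma$ contributes $K_{\lambda'\gamma}>0$ copies of $s_\lambda$.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:local}}
By Proposition \ref{prop:three}, we may take $r=3$ in Theorem \ref{thm:local}. An admissible datum with $c\le0$ then has $\lambda_i-\lambda_{i+3}\le3C$ for some $i$, and this proves Theorem \ref{thm:main}. In the three corollaries below we take $k=2$, with alphabets $x$ and $y$. The first is immediate.

\begin{cor}
For every $N$ there is a constant $C$ such that for all $\lambda$ with at most $N$ rows, the coefficient of $y^\beta$ in $H_\lambda$ is monomial-positive in $x$ whenever $\sum_{i\le j}(\beta'_i-\lambda_i)>C$ for $1\le j<N$.
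\end{cor}

Suppose that all the gaps are bounded and that both depths are bounded at one wall. Then \eqref{E:concave} bounds all the depths and all the $n_j^t$, which leaves finitely many data up to shifts. Taking $r=3$ and $r=N-1$ in Theorem \ref{thm:local} now gives

\begin{cor}
For every $\lambda$, the determinants $H_{\lambda+(m^N)}$, $m\ge0$, have altogether at most finitely many negative coefficients up to shifts. This applies in particular to the minors of $(E_{j-i})$ on $N$ consecutive rows and $N$ consecutive columns.
\end{cor}

\begin{cor}
If $(\mathrm P_{N-1})$ holds, then up to shifts at most finitely many admissible data of order $N$ have $c\le0$.
\end{cor}

\section{Zero-one matrices and random subsets}\label{sec:random}
Let $\alpha$ be a partition whose parts are at most $N$, with some part less than $N$. Given $\theta\in\R^N$, choose independent random subsets $S_1,S_2,\ldots$ of $[N]=\{1,\ldots,N\}$, where $|S_m|=\alpha_m$ and the probability of a set $S$ is proportional to $\exp(\sum_{i\in S}\theta_i)$. We think of the $S_m$ as the rows of a zero-one matrix. The vector $X\in\Z^N$ of column sums satisfies
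\begin{equation}\label{E:tilt}
\PP(X=\mu)=M_\alpha(\mu)\,e^{\la\theta,\mu\ra}/e_\alpha(e^\theta).
\end{equation}
For a wall $j$ define
$$D_j(S)=\min(|S|,j)-|S\cap[j]|\ge0,\qquad D_j=\sum_mD_j(S_m)=\sum_{i\le j}(\alpha'_i-X_i).$$
For $\phi\in\R^N$ we always write $u_j=\phi_j-\phi_{j+1}$, so that
\begin{equation}\label{E:parts}
\la\phi,X-\EE X\ra=-\sum_ju_j\,(D_j-\EE D_j).
\end{equation}
The notation $f\asymp g$ means that each of $f$ and $g$ is at most a constant times the other.

The Newton polytope of $e_\alpha(z)$ has dimension $N-1$. Every point of its relative interior equals $\EE X$ for some $\theta$, by the surjectivity of the moment map \cite[Section 4.2]{Ful}.

\begin{prop}\label{prop:tilt}
Suppose that $\mu=\EE X$ is weakly decreasing. Then $\theta$ is weakly decreasing, and the following hold with positive constants depending only on $N$:
\begin{enumerate}
\item[(a)] $e^{\theta_j-\theta_{j+1}}-1\asymp(\mu_j-\mu_{j+1})/\EE D_j$;
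\item[(b)] $|\EE e^{\ii\la\phi,X\ra}|\le\exp(-c_0\sum_ju_j^2\,\EE D_j)$, provided that all $|u_j|\le\pi$;
\item[(c)] $\Var\la\phi,X\ra\asymp\sum_ju_j^2\,\EE D_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $q_j=\sum_m\PP(j\notin S_m,\ j+1\in S_m)>0$. Replacing $j+1$ by $j$ in a set multiplies its probability by $e^{\theta_j-\theta_{j+1}}$. Hence
$$\mu_j-\mu_{j+1}=(e^{\theta_j-\theta_{j+1}}-1)\,q_j,$$
and $\theta$ is weakly decreasing. If $j\notin S$ and $j+1\in S$, then $D_j(S)\ge1$. Conversely, among the sets of size $p<N$ with $D_j(S)\ge1$, a most probable one is $[p-1]\cup\{j+1\}$ if $p\le j$, and $[p+1]\setminus\{j\}$ if $p>j$. This set contains $j+1$ and not $j$. Therefore $q_j\le\EE D_j\le N2^Nq_j$, which gives (a).

For (b), fix $j$ and pair each set containing $j+1$ but not $j$ with the set obtained by replacing $j+1$ by $j$. If their probabilities are $P\le P'$, then for an absolute constant $c_1>0$,
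$$|P+P'e^{\ii u_j}|\le P'-P+2P\cos(u_j/2)\le P+P'-c_1Pu_j^2.$$
Multiplying over the rows gives $|\EE e^{\ii\la\phi,X\ra}|\le\exp(-c_1q_ju_j^2)$. The geometric mean of these bounds over $j$ is (b).

The lower bound in (c) follows by expanding (b) to second order at the origin. The upper bound follows from \eqref{E:parts} and $\Var D_j\le\sum_m\EE D_j(S_m)^2\le N\,\EE D_j$.
\end{proof}

At a wall of bounded depth there is no Gaussian approximation. We use the next statement instead.

\begin{prop}\label{prop:lower}
Consider a sequence of pairs $(\alpha,\theta)$ with $\theta$ weakly decreasing. Let $J$ be a set of walls such that $\EE D_j$ converges to an integer $d_j$ for each $j\in J$. Then along a subsequence, $\PP(D_j=d_j\text{ for all }j\in J)$ is bounded below by a positive constant.
\end{prop}
\begin{proof}
Write $D(S)=(D_j(S))_{j\in J}$ and $d=(d_j)_{j\in J}$. Let $n_p$ be the number of parts of $\alpha$ equal to $p$, and let $P(S)$ be the probability of $S$ among the sets of its size. For $|S|=p$ we have
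\begin{equation}\label{E:P}
P(S)=P([p])\exp\Big(-\sum_{j=1}^{N-1}D_j(S)(\theta_j-\theta_{j+1})\Big),\qquad P([p])\ge2^{-N}.
\end{equation}
Pass to a subsequence along which each $n_p$ is constant or tends to infinity, and all the numbers $\theta_j-\theta_{j+1}$ and $n_{|S|}P(S)$ converge in $[0,\infty]$. Let $\omega(S)$ be the last limit, and call $S$ {\it active} if $\omega(S)>0$. Then
$$d=\sum_{S:\,D(S)\ne0}\omega(S)D(S),$$
and the $\omega(S)$ in this sum are finite. By a {\it family} we mean a collection of the form $\{S: F\subseteq S\subseteq F',\ |S|=p\}$.

Suppose that $n_p$ is a positive constant. By \eqref{E:P}, a $p$-set is active if and only if $D_j(S)=0$ for all $j$ with $\theta_j-\theta_{j+1}\to\infty$. The condition $D_j(S)=0$ says that $[j]\subseteq S$ if $j\le p$, and that $S\subseteq[j]$ if $j\ge p$. So the active $p$-sets form a family. Their contribution to $d$ is $n_p$ times the mean of $D$ under a probability distribution on this family.

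Suppose that $n_p\to\infty$. A $p$-set $S$ is obtained from $[p]$ by disjoint exchanges of one element for another. If $S^{(1)},S^{(2)},\ldots$ are obtained from $[p]$ by making just one of these exchanges, then $D(S)=\sum_lD(S^{(l)})$ and $P(S^{(l)})\ge P(S)$. So the contribution of the $p$-sets to $d$ is a nonnegative combination of vectors $D(S')$, where $S'$ is active and differs from $[p]$ by one exchange. The pair $\{[p],S'\}$ is a family, and any nonnegative multiple of $D(S')$ is a finite sum of means of $D$ on this family.

We now have a fixed finite list of families, each with a probability distribution, whose means add up to $d$. Cut $[N]$ into intervals at the walls in $J$. Since $d$ is integral, the expected total number of elements in each interval is an integer. The inclusion probabilities thus form a fractional flow in a network with integral data: each family sends out $p-|F|$ units, at most one through each element of $F'\setminus F$, and each interval receives a prescribed amount. By the integrality theorem for flows, we can choose one member of each family so that the values of $D$ add up to $d$. Among the chosen sets with $n_p\to\infty$, discard those with $D=0$. All the remaining sets are active.

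Consider the event that the rows of the sizes with $n_p$ constant are the sets chosen for them, that the other chosen sets occur as rows, and that all further rows have $D=0$. It implies $D_j=d_j$ for $j\in J$. The rows of the first kind contribute a factor bounded below to its probability. If $n_p\to\infty$ and the chosen $p$-sets are $S^{(1)},\ldots,S^{(h)}$, then the $\binom{n_p}{h}$ ways of placing them in this order give disjoint events, and $\binom{n_p}{h}\prod_lP(S^{(l)})$ is bounded below. Finally $\PP(D(S_m)=0)\ge2^{-N}$, so
$$\prod_m\PP(D(S_m)=0)\ge\exp\Big(-2^N\sum_m\PP(D(S_m)\ne0)\Big)\ge\exp\Big(-2^N\sum_{j\in J}\EE D_j\Big),$$
which is also bounded below.
\end{proof}

\section{Deep versus tight walls}\label{sec:proof}
We now prove Theorem \ref{thm:local}. Suppose that it fails for some $N$, and choose a counterexample for each of $C=1,2,3,\ldots$. This gives a sequence of admissible data with $c(\lambda;\al)\le0$. We shall find a subsequence along which $c(\lambda;\al)>0$. From now on, limits and the symbols $O$, $o$, and $\asymp$ refer to the sequence, and we discard finitely many terms when convenient.

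If some $\alpha^t$ has no part less than $N$, then only the identity contributes to \eqref{E:c}, and $c>0$. So Section \ref{sec:random} applies to every $\alpha^t$.

\subsection{Blocks and clusters}\label{sec:blocks}
Pass to a subsequence along which each $g_j$ and each $d_j^t$ is either constant or tends to infinity. Let $J_t$ be the set of walls at which $d_j^t$ is constant. A wall $j$ is
\begin{itemize}
\item {\it deep} if it lies in no $J_t$;
\item {\it steep} if it lies in some $J_t$, and $g_j\to\infty$;
\item {\it tight} if it lies in some $J_t$, and $g_j$ is constant.
\end{itemize}
For a deep wall put $\delta_j=(\min_td_j^t)^{-1/2}$. After passing to a further subsequence, $g_j\delta_j$ is either bounded or tends to infinity. In the first case we call the deep wall {\it flat}. Cutting $[N]$ at the steep walls divides it into intervals called {\it blocks}. Cutting it at all the walls which are not flat divides it into smaller intervals called {\it clusters}.

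If $j\in J_t$ is tight, then $d_{j\pm1}^t$ is constant by \eqref{E:concave}. So the walls inside a block are either all deep or all tight. By a {\it tight block} we mean a block $B$ with $|B|\ge2$ whose walls are tight. For such a block, the nonempty set $T_B=\{t: j\in J_t\}$ is the same for all the walls $j$ inside $B$. If $t\in T_B$, then the walls bounding $B$ also lie in $J_t$. By the choice of our sequence,
\begin{equation}\label{E:small}
\text{every tight block has $|B|\le r$ or $|T_B|=1$.}
\end{equation}

If $j$ is flat, then $g_j=O((d_j^t)^{1/2})$ for all $t$, and \eqref{E:concave} gives
\begin{equation}\label{E:flat}
d_{j\pm1}^t=O(d_j^t).
\end{equation}
So for each $t$, the depths $d_j^t$ at the walls inside a cluster $K$ are comparable to each other. For $|K|\ge2$ let $\delta_K=\delta_j$ for one of these walls. If a deep wall $j'$ bounds $K$, then $\delta_K=O(\delta_{j'})$.

Let $\bar\lambda$ be obtained by averaging $\lambda$ over each cluster, and let
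$$\mu=(1-\epsilon)\bar\lambda+\epsilon\,(|\lambda|/N,\ldots,|\lambda|/N),$$
where $\epsilon>0$ and $\epsilon|\lambda|\to0$. This vector is weakly decreasing and lies in the relative interior of the Newton polytope of each $e_{\alpha^t}$. Choose $\theta^t$ so that the random vector $X^t$ attached to $(\alpha^t,\theta^t)$ has mean $\mu$. Let $D_j^t$ be the corresponding random variables, and put $\Theta=\sum_t\theta^t$.

We have $\EE D_j^t=d_j^t+o(1)$ if $j$ is not flat, and $\EE D_j^t=d_j^t+O((d_j^t)^{1/2})$ if $j$ is flat. The difference $\mu_j-\mu_{j+1}$ is zero at a flat wall. At the other walls it is at least $(1-\epsilon)g_j$, with equality at a tight wall. Proposition \ref{prop:tilt}(a) therefore gives the following.
\begin{enumerate}
\item[(i)] Each $\theta^t$ is weakly decreasing, and is constant on clusters.
\item[(ii)] If $j$ is steep, then $\Theta_j-\Theta_{j+1}\to\infty$.
\item[(iii)] If $j$ is deep but not flat, then $\delta_j=o(e^{\Theta_j-\Theta_{j+1}}-1)$.
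\item[(iv)] If $j$ is tight and $j\notin J_t$, then $\theta_j^t-\theta_{j+1}^t\to0$.
\end{enumerate}
For (iii) we used the index $t$ of smallest depth, which shows that $e^{\Theta_j-\Theta_{j+1}}-1$ is at least a constant times $g_j\delta_j^2$.

\subsection{The Fourier integral}
Let $\phi^1,\ldots,\phi^k\in\R^N$, taken modulo constant vectors, with coordinates $u_j^t=\phi_j^t-\phi_{j+1}^t$. Put
$$f_t(\phi^t)=\EE e^{\ii\la\phi^t,X^t-\mu\ra},\qquad\Phi=\sum_t\phi^t,\qquad\Psi=\Theta+\ii\Phi,$$
and abbreviate $\Psi_a-\Psi_b$ to $\Psi_{ab}$, and similarly for other vectors. Substitute \eqref{E:tilt} into \eqref{E:c}, and apply Fourier inversion and the Weyl denominator formula. We find that $c(\lambda;\al)$ is a positive multiple of
\begin{equation}\label{E:fourier}
\int_{[-\pi,\pi]^{k(N-1)}}\prod_tf_t(\phi^t)\;e^{\ii\la\Phi,\mu-\lambda\ra}\prod_{a<b}\big(1-e^{-\Psi_{ab}}\big)\,du.
\end{equation}

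This is an integral over a torus, and we may average the integrand over the permutations within clusters, acting on all the $\phi^t$ at once. By (i), the only factors that are not invariant are $e^{-\ii\la\Phi,\lambda\ra}$ and the factors $1-e^{-\ii\Phi_{ab}}$ with $a,b$ in one cluster. For a partition $\nu$, the average of $y^\nu\prod_{a<b}(1-y_a/y_b)$ over the permutations of $y_1,\ldots,y_n$ on the unit circle is $s_\nu(y)|\Delta(y)|^2/n!$, where $\Delta$ is the Vandermonde product. We apply this to each cluster, with $y_a=e^{-\ii\Phi_a}$.

We also rescale, putting $v_j^t=u_j^t$ for $j\in J_t$, and $v_j^t=(d_j^t)^{1/2}u_j^t$ otherwise. A subscript $K$ or $B$ denotes the restriction of a vector to a cluster or block, and a superscript $0$ denotes subtraction of the mean. Then $c(\lambda;\al)$ is a positive multiple of
$$I=\int\prod_tf_t(\phi^t)\;e^{\ii\la\Phi,\mu-\bar\lambda\ra}\,A\,W\,R\;dv,$$
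where
\begin{gather*}
A=\prod_{|K|\ge2}\frac{s_{\lambda_K}(e^{-\ii\Phi_K^0})}{s_{\lambda_K}(1,\ldots,1)}\cdot\frac{|\Delta(e^{\ii\Phi_K^0})|^2}{\delta_K^{|K|(|K|-1)}},\\
W=\prod_{B\text{ tight}}\ \prod_{a<b\text{ in }B}\big(1-e^{-\Psi_{ab}}\big),\qquad R=\prod\frac{1-e^{-\Psi_{ab}}}{1-e^{-\Theta_{ab}}}.
\end{gather*}
The last product is over the pairs $a<b$ which lie neither in one cluster nor in one tight block.

\subsection{Splitting the integral}
In this subsection, $o(1)$ is understood for fixed $v$. Clearly $e^{\ii\la\Phi,\mu-\bar\lambda\ra}=1+o(1)$.

The function $A$ depends only on the variables at flat walls. Normalized characters have modulus at most one, and $|u_j^t|\le\delta_j|v_j^t|$ at deep walls. So $|A|$ is bounded by a fixed polynomial in $|v|$.

Each factor of $R$ differs from $1$ by at most $\min(2,|\Phi_{ab}|)/(e^{\Theta_{ab}}-1)$. If a steep wall separates $a$ from $b$, this tends to zero by (ii). Otherwise the walls between $a$ and $b$ are all deep, and not all flat. Every run of flat walls among them is adjacent to a non-flat wall among them. By \eqref{E:flat}, we get $|\Phi_{ab}|=O(|v|\max\delta_j)$, with the maximum taken over the non-flat walls between $a$ and $b$, and now (iii) applies. Thus $R=1+o(1)$, and $|R|$ is bounded by a fixed polynomial in $|v|$.

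The function $W$ is bounded. By (iv), we have $W=W_0+o(1)$, where
$$W_0=\prod_{B\text{ tight}}\ \prod_{a<b\text{ in }B}\Big(1-\exp\Big(-\sum_{t\in T_B}(\theta^t_{ab}+\ii\phi^t_{ab})\Big)\Big)$$
depends only on the $v_j^t$ with $j\in J_t$.

It remains to approximate $f_t$. Using \eqref{E:parts}, write $\la\phi^t,X^t-\mu\ra=\sum_m(\xi_m+\eta_m)$. Here $\xi_m$ is the centered contribution of the $m$-th row at the walls outside $J_t$, and $\eta_m$ is its centered contribution at the walls in $J_t$. For fixed $v$ we have $|\xi_m|\le\zeta$ for all $m$, with a deterministic $\zeta\to0$. Also $\sum_m\EE\xi_m^2=O(1)$ and $\sum_m\EE|\eta_m|=O(1)$. Now
$$\EE e^{\ii(\xi_m+\eta_m)}=\EE e^{\ii\xi_m}\,\EE e^{\ii\eta_m}+O(\zeta\,\EE|\eta_m|),\qquad\EE e^{\ii\xi_m}=e^{-\EE\xi_m^2/2}+O(\zeta\,\EE\xi_m^2).$$
All the main terms have modulus at most one, so multiplying over $m$ gives
\begin{equation}\label{E:ft}
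f_t=e^{-Q_t/2}\,\chi_t+o(1),\qquad\chi_t=\EE\exp\Big(-\ii\sum_{j\in J_t}v_j^t(D_j^t-d_j^t)\Big).
\end{equation}
Here $Q_t=\Var\la\psi,X^t\ra$, where $\psi$ is obtained from $\phi^t$ by setting $u_j^t=0$ for $j\in J_t$. By Proposition \ref{prop:tilt}(c), we have $Q_t\asymp\sum_{j\notin J_t}(v_j^t)^2$.

The variance is invariant under permutations within clusters. The reflection representations belonging to different clusters are irreducible, nontrivial, and pairwise inequivalent. Hence there are scalars $\kappa_{t,K}$ such that
$$Q_t=\sum_{|K|\ge2}\kappa_{t,K}\,|(\phi^t_K)^0|^2+\Var\la\bar\psi,X^t\ra,$$
where $\bar\psi$ is the average of $\psi$ over clusters. The coordinate of $\bar\psi$ at a flat wall is zero. At any other wall $j$ it is the coordinate of $\psi$ plus a fixed linear combination $L_j$ of the flat variables $u^t_{j'}$ in the two adjacent clusters.

For $j\in J_t$, we have $L_j=o(1)|v|$ and $\Var D_j^t=O(1)$. So deleting these $L_j$ changes the coefficients of the quadratic form $Q_t$ by $o(1)$. For the non-flat walls $j\notin J_t$, put $\tilde v_j^t=v_j^t+(d_j^t)^{1/2}L_j$. This change of variables has Jacobian one, and its coefficients are bounded by \eqref{E:flat}. We may therefore replace $Q_t$ in \eqref{E:ft} by
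$$Q_t^\circ=\sum_{|K|\ge2}\kappa_{t,K}\,|(\phi^t_K)^0|^2+\tilde Q_t(\tilde v^t)$$
for a quadratic form $\tilde Q_t$. We still have $Q_t^\circ\asymp\sum_{j\notin J_t}(v_j^t)^2$. It follows that $\tilde Q_t\asymp|\tilde v^t|^2$, and that $\kappa_{t,K}\asymp d_j^t$ for the walls $j$ inside $K$.

Let $v_j^t$ range over $[-\pi,\pi]$ for $j\in J_t$ and over $\R$ otherwise, and extend the integrand of $I$ by zero. Its difference from $AW_0\prod_t\chi_te^{-Q_t^\circ/2}$ tends to zero pointwise. By Proposition \ref{prop:tilt}(b), both functions are bounded by a fixed polynomial times a fixed Gaussian. Dominated convergence gives
\begin{equation}\label{E:split}
I=I_{\rm flat}\cdot I_{\rm tight}\cdot\prod_t\int e^{-\tilde Q_t/2}\,d\tilde v^t+o(1),
\end{equation}
where
$$I_{\rm flat}=\int A\prod_{t,K}e^{-\kappa_{t,K}|(\phi_K^t)^0|^2/2}\,dv,\qquad I_{\rm tight}=\int W_0\prod_t\chi_t\,dv.$$
The first integral is over the variables at flat walls, and the second is over the $v_j^t$ with $j\in J_t$. Empty integrals are equal to one. The integrals of the $e^{-\tilde Q_t/2}$ are bounded below by a positive constant. We show that the same is true of $I_{\rm flat}$ and $I_{\rm tight}$.

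\subsection{The flat walls}
The integral $I_{\rm flat}$ is a product over the clusters $K$ with $n=|K|\ge2$. The Gaussian measure belonging to $K$ has total mass $\asymp1$. After this measure is normalized, $\Phi_K^0$ is an isotropic Gaussian vector in the sum-zero hyperplane, with variance
$$\sigma^2=\sum_t\kappa_{t,K}^{-1}\asymp\delta_K^2$$
in each direction. Let $\varrho=(n-1,\ldots,0)$ and $\ell=\lambda_K+\varrho$. The bialternant formula and the Weyl denominator formula give
\begin{align*}
\EE\Big(s_{\lambda_K}(e^{-\ii\Phi_K^0})\,|\Delta(e^{\ii\Phi_K^0})|^2\Big)&=n!\sum_{w\in S_n}\sgn(w)\,e^{-\sigma^2|\ell^0-w\varrho^0|^2/2}\\
&=n!\,e^{-\sigma^2(|\ell^0|^2+|\varrho^0|^2)/2}\prod_{a<b}2\sinh\frac{\sigma^2(\ell_a-\ell_b)}2.
\end{align*}
Flatness gives $|\ell^0|=O(\delta_K^{-1})$, so the exponential is bounded below. The last product is at least $\sigma^{n(n-1)}\prod_{a<b}(\ell_a-\ell_b)$, and $\prod_{a<b}(\ell_a-\ell_b)\ge s_{\lambda_K}(1,\ldots,1)$ by the Weyl dimension formula. Comparing with the definition of $A$, we see that $I_{\rm flat}$ is bounded below by a positive constant.

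\subsection{The tight walls}
Let $w$ range over the product of the symmetric groups of the tight blocks. Let $\nu^t(w)$ agree with $\rho-w\rho$ on the tight blocks $B$ with $t\in T_B$, and be zero elsewhere. Its partial sums vanish at the walls outside $J_t$. Expanding $W_0$, we see that $I_{\rm tight}$ is a fixed power of $2\pi$ times
\begin{equation}\label{E:tight}
\sum_w\sgn(w)\prod_te^{-\la\theta^t,\nu^t(w)\ra}\,\PP\Big(\sum_{i\le j}X_i^t=\sum_{i\le j}(\lambda+\nu^t(w))_i\text{ for all }j\in J_t\Big).
\end{equation}

Take the $k$ random matrices to be independent, and condition on the sizes of the intersections of all their rows with all the blocks. Let $\gamma^{t,B}$ be the partition formed by these sizes for the matrix $t$ and the block $B$. The conditions in \eqref{E:tight} at steep walls do not involve $w$. They define an event $\mathcal E$ which is determined by the conditioning. On $\mathcal E$, the remaining conditions say that $X_B^t=(\lambda+\rho-w\rho)_B$ for all tight blocks $B$ and all $t\in T_B$, because the walls bounding $B$ lie in $J_t$.

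The vectors $X_B^t$ are conditionally independent, with laws given by \eqref{E:tilt} for $(\gamma^{t,B},\theta_B^t)$. So \eqref{E:tight} equals
\begin{equation}\label{E:branch}
\EE\Big(Y\prod_{B\text{ tight}}c\big(\lambda_B;(\gamma^{t,B})_{t\in T_B}\big)\Big),\qquad\text{where}\quad Y=\mathbf 1_{\mathcal E}\prod_{B\text{ tight}}\ \prod_{t\in T_B}\frac{e^{\la\theta_B^t,\lambda_B\ra}}{e_{\gamma^{t,B}}(e^{\theta_B^t})}\ge0.
\end{equation}
The same calculation for the term $w=1$ alone gives
\begin{equation}\label{E:identity}
\prod_t\PP\big(D_j^t=d_j^t\text{ for all }j\in J_t\big)=\EE\Big(Y\prod_{B\text{ tight}}\ \prod_{t\in T_B}M_{\gamma^{t,B}}(\lambda_B)\Big).
\end{equation}

We compare the two integrands on $\mathcal E$. If one of the data $(\lambda_B;(\gamma^{t,B})_{t\in T_B})$ is not admissible, then both vanish. Suppose that all of these data are admissible. Then for each $t$ there is a zero-one matrix with the given intersection sizes and with $D_j^t=d_j^t$ for all $j\in J_t$. Let $j$ be a wall inside a tight block $B$ with $t\in T_B$. In this matrix at most $d_j^t$ rows contain $j+1$ but not $j$, and the sums of these two columns differ by $g_j$. So at most $g_j+2d_j^t$ rows contain exactly one of $j$ and $j+1$. Hence $\gamma^{t,B}$ has a bounded number of parts less than $|B|$.

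The gaps of $\lambda_B$ are constant, so only finitely many data $(\lambda_B;(\gamma^{t,B})_{t\in T_B})$ arise along our sequence, up to shifts. By \eqref{E:small}, each of them has order at most $r$ or has a single factor. So each has $c>0$, by $(\mathrm P_r)$ or by the positivity of Kostka numbers. Thus \eqref{E:branch} is at least a positive constant times \eqref{E:identity}. By Proposition \ref{prop:lower}, applied to each $t$ in turn, \eqref{E:identity} is bounded below by a positive constant along a subsequence.

Along this subsequence \eqref{E:split} shows that $I$, and hence $c(\lambda;\al)$, is eventually positive. This contradiction proves Theorem \ref{thm:local}. \qed

\begin{remark}
The product $e_\alpha\odot e_\beta$ may well be $e$-positive in any number of variables, but we have no proof for $N\ge4$. By the argument of Proposition \ref{prop:three}, this would give $(\mathrm P_r)$ for all $r$, and with it the rest of Sokal's conjecture. The coefficients are unlikely to be simple. Already for $N=2$ and $m\ge n$, evaluation at $z=(\ii,-\ii)$ and von Szily's identity show that the coefficient of $e_2^m$ in $e_1^{2m}\odot e_1^{2n}e_2^{m-n}$ is the super Catalan number $(2m)!\,(2n)!/(m!\,n!\,(m+n)!)$ studied by Gessel \cite{Ges}.
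\end{remark}

\end{document}
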